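\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,d}

\begin{document}

\title[The Tang--Zhang conjecture holds for every exponent $\lambda\ge1$]
{The Tang--Zhang strengthening of Sendov's conjecture holds for every degree and every exponent $\lambda\ge1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $n\ge2$ with all zeros in the closed unit disk and with critical points $\zeta_1,\ldots,\zeta_{n-1}$. Tang and Zhang conjectured that $\sum_j|a-\zeta_j|^{-\lambda}\ge n-1$ for every zero $a$ of $f$ and every $\lambda\ge1$. The limit $\lambda\to\infty$ is Sendov's conjecture, which Mazur proved in 2026, and Zhang then settled the range $\lambda\ge2$. We prove the strongest case,
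\[
 \sum_{j=1}^{n-1}\frac1{|a-\zeta_j|}\ge n-1,
\]
and hence the whole conjecture. We also determine all cases of equality. The exponent $1$ is optimal for every $n\ge3$. The main new tool is an averaged form of the Grace--Szeg\H{o} bisector theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\D$ be the open unit disk, and put $x_+=\max\{x,0\}$. Zeros and critical points are listed with multiplicity, and $1/0$ is read as $+\infty$.

Sendov asked in 1958 whether each zero of a polynomial with all zeros in $\overline\D$ is within distance $1$ of a critical point; see \cite[Problem~4.5]{Hay67}. Tang and Zhang \cite[Conjecture~1.10]{TZ25} proposed that the same bound holds on average; see also \cite[Conjecture~19]{Tao26}.

\begin{conj}[Tang--Zhang]\label{conj:TZ}
Let $f$ have degree $n\ge2$, all zeros in $\overline\D$, and critical points $\zeta_1,\ldots,\zeta_{n-1}$. If $f(a)=0$ and $\lambda\ge1$, then
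\[
 \sum_{j=1}^{n-1}|a-\zeta_j|^{-\lambda}\ge n-1.
\]
\end{conj}

The assertion becomes stronger as $\lambda$ decreases. The earlier results closest to it are the following.

\begin{itemize}[leftmargin=2em,itemsep=0.5em]
\item In 1999, Brown and Xiang \cite{BX99} proved Sendov's conjecture for $n\le8$.

\item In 2022, Tao \cite{Tao22} proved it for all sufficiently large $n$. Zhang \cite{Zha26a} later obtained the explicit range $n\ge10^{200000}$.

\item In August 2026, Mazur \cite{Maz26} gave a computer-assisted proof for all $n$. Tao \cite{Tao26} reorganized it around a polar identity and two origin identities, and deduced the strict form conjectured by Phelps and Rodriguez. Borrego-Morell \cite{BM26a} later gave a proof without numerical verification.

\item In September 2026, Zhang \cite{Zha26b} proved Conjecture~\ref{conj:TZ} for $\lambda\ge2$, using a computer certificate for $6\le n\le10^6$.

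\item From October to December 2026, three other strengthenings of Sendov's conjecture were proved: Borcea's quadratic variance conjecture \cite{BF26,Zha26c}, Schmeisser's conjecture \cite{Zha26d}, and Miller's quadratic refinement \cite{BM26b}.
\end{itemize}

To our knowledge, the range $1\le\lambda<2$ has remained open. We prove the endpoint case.

\begin{thm}\label{thm:main}
Let $f$ be monic of degree $n\ge2$, with all zeros in $\overline\D$ and with critical points $\zeta_1,\ldots,\zeta_{n-1}$. For every zero $a$ of $f$,
\begin{equation}\label{eq:main}
 \sum_{j=1}^{n-1}\frac1{|a-\zeta_j|}\ge n-1.
\end{equation}
Equality holds if and only if $|a|=1$ and $f(z)$ is one of
\[
 z^n-a^n,\qquad (z-a)(z+a)^{n-1},\qquad
 (z-a)(z^2+taz+a^2)\quad(n=3,\ 1\le t\le2).
\]
\end{thm}

\begin{cor}\label{cor:TZ}
Conjecture~\ref{conj:TZ} holds. For every $n\ge3$ and $0<\lambda<1$, its inequality fails for $f(z)=(z-1)(z+1)^{n-1}$ and $a=1$.
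\end{cor}

Both assertions follow from the power-mean inequality. In the example, the reciprocal distances $n/2,1/2,\ldots,1/2$ have mean $1$ and are not all equal.

The proof depends on a second result, in which the zeros are unrestricted. If $f(a)=f(c)$ with $a\ne c$, the bisector theorem of Grace and Szeg\H{o} gives a critical point with $|c-\zeta|\ge|a-\zeta|$; see \cite[Chapter~4]{RS02}. We show that the ratio of these two distances is almost at least $1$ on average.

\begin{thm}\label{thm:bisector}
Let $f$ have degree $m+1\ge6$ and critical points $\zeta_1,\ldots,\zeta_m$. Suppose that $a\ne c$, $f(a)=f(c)$ and $f'(a)\ne0$. Put $\rho_j=|c-\zeta_j|/|a-\zeta_j|$ and
\begin{equation}\label{eq:KQ}
 K=\sum_{j=1}^m(1-\rho_j),\qquad Q=\sum_{j=1}^m|1-\rho_j|.
\end{equation}
Then
\begin{equation}\label{eq:bisector}
 K\le\kappa_m:=\frac{2(m-1)}{m+2+2\sqrt2}<2
 \qquad\text{and}\qquad mK+Q\le2(m-1).
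\end{equation}
\end{thm}

\begin{rem}
The second inequality in \eqref{eq:bisector} is an equality for $f(z)=(z-a)(z-c)^m$.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:main} assumes neither Sendov's conjecture nor the case $\lambda=2$. Its numerical part consists of a few inequalities in one variable and $35$ evaluations of a closed formula, each of which can be checked with a calculator.
\end{rem}

\vspace{0.1in}
\noindent\textbf{Sketch of the proofs and new ideas.}
The main case is $0<a<1$ and $n\ge6$. Suppose that the numbers $q_j=1/(a-\zeta_j)$ have mean modulus at most $1$. As in \cite{Maz26,Tao26,Zha26b}, we examine $f$ at the points $1/a$ and $0$. The bound $|f(0)|\le a$ says that
\[
 I=\int_0^1\prod_j(1-atq_j)\dd t
\]
is small, and we seek a contradictory lower bound. For $\lambda\ge2$, the integrand is controlled by the second moment of the $q_j$. For $\lambda=1$, a single $q_j$ may have size comparable to $n$, and $I$ can then cancel almost completely. This happens for the extremal polynomial $(z-1)(z+1)^{n-1}$.

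We control the cancellation by viewing $I$ as a function of the variables $1-aq_j$. Theorem~\ref{thm:bisector} gives a region in which this function has no zero. Since $I$ is affine in each variable, we obtain bounds for its logarithmic derivatives, and an integration by parts turns these into a lower bound for $|I|$. A product inequality at $1/a$ shows that a counterexample would lie far enough inside the region for this bound to be contradictory.

\vspace{0.1in}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes notation and proves the basic inequalities. Theorem~\ref{thm:bisector} is proved in Section~\ref{sec:bisector}. Sections~\ref{sec:polar} and~\ref{sec:origin} contain the arguments at $1/a$ and at $0$. Section~\ref{sec:assembly} adds the low degrees and the boundary zeros. The numerical inequalities are in Appendix~\ref{sec:audit}.

\section{Preliminaries}\label{sec:preliminaries}

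Put $m=n-1$. For $v\in\C^m$, let $\rho_j=|v_j|$, define $K$ and $Q$ by \eqref{eq:KQ}, and set
\[
 F(t)=\prod_{j=1}^m(1-t+tv_j),\qquad
 I=\int_0^1F(t)\dd t,\qquad
 B_j=\frac{\partial I}{\partial v_j}=\int_0^1tF_j(t)\dd t.
\]
Here $F_j$ is $F$ with its $j$th factor omitted. Similarly, $F_{jl}$ omits two factors.

In Theorem~\ref{thm:main} we may assume that $a$ is a simple zero and, after a rotation, that $a\in[0,1]$. Let $z_1,\ldots,z_m$ be the other zeros. Outside Section~\ref{sec:bisector} we use the notation
\begin{gather*}
 \delta=1-a,\qquad b=1-a^2,\qquad A=m\delta,\qquad H=\log(1+A),\\
 q_j=\frac1{a-\zeta_j},\qquad r_j=|q_j|,\qquad
 v_j=1-aq_j=-\zeta_jq_j,\qquad h_j=|a+bq_j|,\\
 G=\prod_jr_j,\qquad s=\frac1m\sum_jr_j^2,\qquad V=m(s-1)_+.
\end{gather*}
Note that $mb=2A(1-\delta/2)\le2A$. The Gauss--Lucas theorem and a direct expansion give
\begin{equation}\label{eq:h}
 \rho_j\le r_j,\qquad h_j^2=1+b(r_j^2-\rho_j^2).
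\end{equation}

The inequalities \eqref{eq:origin-polar} below come from the first origin identity and the polar identity of Mazur's proof, as presented in \cite[Lemma~6]{Tao26}. We shall mostly use the variant \eqref{eq:product}, which contains no integral.

\begin{lem}\label{lem:basic}
If $0<a<1$, then
\begin{gather}
 |I|\le\frac Gn,\qquad
 \biggl|\int_0^1\prod_j(a+tbq_j)\dd t\biggr|\ge1,\label{eq:origin-polar}\\
 \prod_jh_j\ge1+A.\label{eq:product}
\end{gather}
\end{lem}

\begin{proof}
We have $f'(z)=f'(a)\prod_j(1+(z-a)q_j)$ and $|f'(a)|=n/G$. Integration from $a$ to $0$ gives $f(0)=-af'(a)I$, and $|f(0)|\le a$. Integration from $a$ to $1/a$ shows that the integral in \eqref{eq:origin-polar} equals $P=\prod_j(1-az_j)/(a-z_j)$, and $|P|\ge1$. Finally,
\[
 \prod_j(a+bq_j)=\frac{a^mf'(1/a)}{f'(a)}
 =P\biggl(1+\sum_j\frac b{1-az_j}\biggr).
\]
Each term of the last sum has real part at least $b/(1+a)=\delta$.
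\end{proof}

The next lemma says that $G$ is small when $s$ is large. It is derived from Hunter's refinement of the arithmetic--geometric mean inequality \cite{Hun56}, whose short proof we include.

\begin{lem}\label{lem:G}
Let $m\ge5$ and $\sum_jr_j\le m$. Then $G\le1$ and $Gs^{\sqrt{m-1}}\le1$. If $p\in\{1,2\}$ and $m\ge5p$, then
\begin{equation}\label{eq:G}
 Gs\le\Bigl(1+\frac V{5p}\Bigr)^{-p},\qquad
 G^2s\le\Bigl(1+\frac V{5p}\Bigr)^{-2p-5p/m}.
\end{equation}
\end{lem}

\begin{proof}
Scaling the $r_j$ upward does not decrease $G$, $s$ or $V$, so assume that $\sum_jr_j=m$. The case $s=1$ is trivial. Write $s=1+(m-1)t^2$ with $0<t<1$. By Cauchy--Schwarz, $r_j\le R:=1+(m-1)t$. The quadratic that interpolates $\log x$ doubly at $1-t$ and simply at $R$ majorizes $\log x$ on $(0,R]$. Since $(r_j)$ and $(R,1-t,\ldots,1-t)$ have the same first two moments,
\[
 G\le G_*:=R(1-t)^{m-1}.
\]
Regard $G_*$ as a function of $V=m(m-1)t^2$, and put $\nu=\sqrt{m-1}$. Then
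\[
 -\frac{d\log G_*}{dV}=\frac1{2D},\qquad
 D=R(1-t)=1+\frac{\nu^2-1}{\nu\sqrt m}\sqrt V-\frac Vm.
\]
For $\mu>0$, a discriminant computation gives $2\mu D\le V+C(\mu)$, where
\[
 C(\mu)=2\mu+\frac{\mu^2(\nu^2-1)^2}{\nu^2(\nu^2+1+2\mu)}.
\]
We have $C(\nu)=m$, and integration yields $G_*\le s^{-\nu}$. For $\mu=p\nu/(\nu-1)$,
\[
 C(\mu)=p^2+2p+2-\frac{2(\nu-1-p)}{\nu-1}
 \Bigl(1-\frac{p^2\nu}{\nu^2+1+2\mu}\Bigr)\le5p.
\]
Combining the two bounds with weights $1/\nu$ and $1-1/\nu$ gives
\[
 \frac1{2D}\ge\frac1{m+V}+\frac p{5p+V}.
\]
This integrates to the first inequality in \eqref{eq:G}. The second follows from the first and $s\ge(1+V/(5p))^{5p/m}$.
\end{proof}

\section{An averaged bisector theorem}\label{sec:bisector}

In the setting of Theorem~\ref{thm:bisector}, take $v_j=(c-\zeta_j)/(a-\zeta_j)$. Then $F(t)=f'(a+t(c-a))/f'(a)$, so $I=0$. The theorem therefore follows from the next proposition. The classical statement, that $I=0$ forces $\max_j\rho_j\ge1$, is usually proved by apolarity. We use a variation that preserves the equation $I=0$ exactly.

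\begin{prop}\label{prop:zero}
Let $m\ge5$ and $v\in\C^m$. If $I=0$, then \eqref{eq:bisector} holds.
\end{prop}

\begin{proof}
Put $N=m-1$. We treat first $(\beta,\kappa)=(1,\kappa_m)$ and then $(\beta,\kappa)=((m+1)/N,2)$. Let
\[
 W=\sum_j(1-\rho_j)_+,\qquad U=\sum_j(\rho_j-1)_+,\qquad \Lambda=\beta W-U.
\]
In the two cases, $\Lambda$ equals $K$ and $(mK+Q)/N$, respectively. Since $\Lambda\to-\infty$ as $v\to\infty$, it attains a maximum on $\{I=0\}$. Let $v$ be a maximizer, and suppose that $\Lambda>\kappa$ there.

Order the coordinates so that $R=\rho_1$ is the largest modulus. Then $R>0$, because $I\ne0$ at the origin. Put $\alpha_j=\beta$ if $\rho_j<1$, and $\alpha_j=1$ otherwise. For every $v'$ we have $\Lambda(v')\ge\sum_j\alpha_j(1-|v_j'|)$, with equality at $v$. Hence $v$ minimizes $\sum_j\alpha_j|v_j'|$ on $\{I=0\}$.

\smallskip
\noindent\emph{Step 1: in the second case, $R\ge\beta$.}
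Since $W>2/\beta>1$, at least two of the $\rho_j$ are less than $1$. If $R<\beta$, the first case gives
\[
 \Lambda=\beta K+(\beta-1)U
 \le\frac{2(m+1)}{m+2+2\sqrt2}+\frac{4(m-2)}{(m-1)^2}<2
 \qquad(m\ge5),
\]
which is a contradiction. Thus in both cases $\alpha_1=1$, and the numbers
\[
 y_l=v_l/v_1,\qquad \tau_l=1-\alpha_l|y_l|\qquad(l\ge2)
\]
satisfy $0\le\tau_l\le1-|y_l|$.

\smallskip
\noindent\emph{Step 2: the variation.}
Let $\nu$ be the number of indices $l\ge2$ with $v_l=v_1$. Write $\sum'$ for a sum over the indices with $v_l\ne v_1$, and put $x=1-v_1$. For small $\eta\in\C$, the polynomial
\[
 \frac{F(t)+\eta v_1\bigl(t(1-t)F_1(t)\bigr)'}{1+\eta v_1}
\]
has integral $0$ over $[0,1]$. The substitution $w=(t-1)/t$ shows that it equals $\prod_j(1-t+tv_j')$, where the $v_j'$ are the roots of the polynomial
\[
 \biggl(w-v_1+\eta v_1\Bigl[1+w+w\sum_{l\ge2}\frac{1-v_l}{w-v_l}\Bigr]\biggr)
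 \prod_{l\ge2}(w-v_l).
\]
At a value $v_l\ne v_1$ of multiplicity $d$, at most one root moves. Its displacement is
\[
 \eta\,d\,v_l\frac{1-v_l}{1-y_l}+O(|\eta|^2).
\]
Near $v_1$, write $w=v_1(1+\theta)$, and put $C(w)=1+w+w\sum'(1-v_l)/(w-v_l)$. If $\nu=0$, the root has $\theta=-\eta C(v_1)+O(|\eta|^2)$. If $\nu\ge1$, then $\nu-1$ roots stay fixed and the other two solve
\[
 \theta^2+\eta\bigl(\theta C(w)+\nu x(1+\theta)\bigr)=0.
\]
For these two roots, $\theta_++\theta_-=-\eta(C(v_1)+\nu x)+o(|\eta|)$ and $\theta_\pm^2=-\eta\nu x+o(|\eta|)$.

Now use $|1+\theta|=1+\Re\theta+\frac14(|\theta|^2-\Re\theta^2)+O(|\theta|^3)$. In either case, the total change in $\sum_j\alpha_j|v_j|$ is
\[
 R\Bigl(\frac{\nu|x\eta|}2-\Re\Bigl[\eta\Bigl(\Theta+\frac{\nu x}2\Bigr)\Bigr]\Bigr)+o(|\eta|),
 \qquad
 \Theta=1+v_1+{\sum}'\tau_l\frac{1-v_l}{1-y_l}.
\]
The argument of $\eta$ is arbitrary, so minimality gives $|\Theta+\nu x/2|\le\nu|x|/2$. Thus $\Theta+\nu x\xi=0$ for some $\xi$ with $|\xi-\frac12|\le\frac12$. Since $(1-v_l)/(1-y_l)=1+xy_l/(1-y_l)$, this reads
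\begin{equation}\label{eq:stationary}
 S:=2+\sum_{l\ge2}\tau_l
 =x\Bigl(1-{\sum}'\frac{\tau_ly_l}{1-y_l}-\nu\xi\Bigr).
\end{equation}
In particular, $x\ne0$.

\smallskip
\noindent\emph{Step 3: a comparison of disks.}
If $|y|<1$, then $-y/(1-y)$ lies on the circle with diameter $[-|y|/(1-|y|),\,|y|/(1+|y|)]$. If $|y_l|=1$, then $\tau_l=0$. Adding disks in \eqref{eq:stationary} and using $\tau_l\le1-|y_l|$, we see that $S/x$ lies in the closed disk with diameter $[e_-,e_+]$, where
\[
 e_-=1-\sum_{l\ge2}\alpha_l|y_l|=S-m,\qquad
 e_+=1+\sum_{l\ge2}\frac{\tau_l\rho_l}{R+\rho_l}.
\]
If $R\le1$, then $\Re(S/x)\ge S/2\ge e_+$. Equality must hold throughout, which forces all $\rho_j=1$ and $\Lambda=0$. Hence $R>1$, and $S/x$ lies on the circle with diameter $[-S/(R-1),\,S/(R+1)]$.

In both cases,
\[
 (m+1-S)R=\sum_{l\ge2}\alpha_l\rho_l\le\beta N+1-R-\Lambda<m,
\]
which implies $e_->-S/(R-1)$. The disk meets the circle, so $e_+\ge S/(R+1)$. Equivalently,
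\begin{equation}\label{eq:key}
 \sum_{l\ge2}\frac{(R-\alpha_l\rho_l)(1-\rho_l)}{R+\rho_l}\le R-1.
\end{equation}

\smallskip
\noindent\emph{Step 4: the first case.}
Let $\bar\rho$ be the mean of $\rho_2,\ldots,\rho_m$, so that $N(1-\bar\rho)=K+R-1>K>0$. The summand in \eqref{eq:key} is convex in $\rho_l$, and Jensen's inequality gives
\[
 K(R-\bar\rho)\le2\bar\rho(R-1).
\]
Hence $K\le2\bar\rho\le2(1-K/N)$, that is, $(N+3)K-2N\le K$. Eliminating $R$ from the same inequality gives
\[
 2N\bar\rho^{\,2}-\bigl(2N+(N-1)K\bigr)\bar\rho+K(N+1-K)\le0.
\]
The discriminant $((N+3)K-2N)^2-8K^2$ is therefore nonnegative. It follows that $(N+3)K-2N\le-2\sqrt2K$. This says $K\le\kappa_m$, a contradiction.

\smallskip
\noindent\emph{Step 5: the second case.}
Put $\omega=(R-1)/(R+1)$ and
\[
 \phi(d)=Rd\Bigl(\frac{1+\beta}{R+1-d}-\frac{2\beta}{R+1}\Bigr)\qquad(0\le d\le1).
\]
The $l$th summand in \eqref{eq:key} is at least $\omega\alpha_l(1-\rho_l)+\phi((1-\rho_l)_+)$, with equality when $\rho_l<1$. The function $\phi$ is convex, and $\phi(d)\ge0$ for $d\ge(R+1)/(m+1)$. Since $\beta W=\Lambda+U>R+1$, the mean $W/N$ of its arguments exceeds this threshold. By Jensen's inequality, the left side of \eqref{eq:key} is at least $\omega(\Lambda+R-1)>R-1$. This is again a contradiction.
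\end{proof}

We shall use the proposition through the following consequence.

\begin{cor}\label{cor:gradient}
Let $m\ge5$ and
\begin{equation}\label{eq:M}
 M=\max\Bigl\{\Bigl(1+\frac1m\Bigr)(K-\kappa_m),\ K-2+\frac{Q+2}m\Bigr\}.
\end{equation}
Then $mM|B_j|\le n|I|$ for every $j$.
\end{cor}

\begin{proof}
If $B_j\ne0$, replacing $v_j$ by $v_j-I/B_j$ makes $I$ vanish. This changes $K$ by at most $|I/B_j|$, and $mK+Q$ by at most $n|I/B_j|$. Apply Proposition~\ref{prop:zero} at the new point.
\end{proof}

\section{An argument at the reflected point}\label{sec:polar}

In this section and the next, we assume for a contradiction that
\begin{equation}\label{eq:contrary}
 m\ge5,\qquad 0<a<1,\qquad \sum_jr_j\le m.
\end{equation}
Our present aim is to bound $K$ and $Q$ from below by means of \eqref{eq:product}. Put
\[
 k_j=r_j-\rho_j,\qquad y_j=r_j+\rho_j,\qquad g_j=(1+a)r_j-1,\qquad K_0=\sum_jk_j.
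\]
From \eqref{eq:h}, $\rho_j\ge1-ar_j$ and $h_j\le a+br_j$, we obtain
\begin{equation}\label{eq:pointwise}
 h_j^2=1+bk_jy_j,\qquad 0\le k_j\le g_j,\qquad h_j\le1+\delta g_j,\qquad
 y_j\ge1+\delta r_j\ge\frac2{1+a}.
\end{equation}
By \eqref{eq:contrary},
\begin{equation}\label{eq:sums}
 K_0\le K,\qquad \sum_jg_j\le m-A,\qquad \sum_j(y_j-1)\le m-K_0.
\end{equation}

We begin with a second-moment estimate. It plays the part of the polar estimates in \cite[Section~4]{Zha26b}, but does not require $s\le1$. Put $T=m-\sum_j\rho_j^2$ and
\[
 Z_{m,1}(b)=\frac{4m}{4+(m-3)b},\qquad Z_{m,2}(b)=\frac{5m}{5.25+(m-3)b}.
\]

\begin{lem}\label{lem:Z}
If $p\in\{1,2\}$ and $m\ge5p$, then $m(s-1)\ge Z_{m,p}(b)-T$.
\end{lem}

\begin{proof}
By \eqref{eq:h}, \eqref{eq:product} and the arithmetic--geometric mean inequality,
\[
 m(s-1)+T=\sum_j\frac{h_j^2-1}b\ge Z:=\frac{m(e^{2H/m}-1)}b
 =\frac m{1-\delta/2}\int_0^1(1+At)^{2/m-1}\dd t.
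\]
By the inequalities of Jensen and Bernoulli, the integral is at least $1/(1+(m-2)\delta/2)$. Since $\delta\ge b/2$, we get $m/Z\le1+(m-3)b/4$.

If $m\ge10$, then $H\le m/4$. From $Z\ge(2H/b)(1+H/m)$ and \eqref{eq:num-Z},
\[
 \frac mZ\le\Bigl(1-\frac\delta2\Bigr)\frac AH-\frac{mb}{2(m+H)}
 \le1.05+0.2(m-3)b.\qedhere
\]
\end{proof}

When some $r_j$ are large, we need to retain the concavity of $\log h_j$. The next lemma does this.

\begin{lem}\label{lem:tangent}
One has $K\ge H/2$ and $\sqrt G\le e^{bK-H}$. Moreover,
\begin{align}
 m-K_0&\ge1.54(4\mu-1)(2H-\mu bK_0)&&(\mu\ge1),\label{eq:tangent1}\\
 Q&\ge3.08(2\mu-1)(2H-\mu bK)&&(\mu\ge2).\label{eq:tangent2}
\end{align}
\end{lem}

\begin{proof}
Since $\rho_j\le1+ar_j$, we have $\delta r_j\le1+k_j$. Hence $h_j^2\le1+4k_j\delta r_j\le(1+2k_j)^2$, and \eqref{eq:product} gives $H\le2K$.

Let $\psi(x)=\log x-1+1/x$ for $x\ge1$, and $\psi(x)=0$ for $x\le1$. Maximizing over $t\ge0$ shows that $\log(1+tx)\le t+\psi(x)$. Thus \eqref{eq:product} implies
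\begin{equation}\label{eq:psi}
 2H\le\mu bK_0+\sum_j\psi(y_j/\mu)\qquad(\mu>0).
\end{equation}
For $\mu=2$, we have $\psi(y_j/2)\le\psi(r_j)\le r_j-1-\log r_j$. This proves the bound for $G$.

By \eqref{eq:num-psi}, $1.54(4-x_0)\psi(x)\le(x-x_0)_+$ for $0\le x_0\le1$. Hence
\[
 \psi(y/\mu)\le\frac{(y-c)_+}{1.54(4\mu-c)}\qquad(0\le c\le\mu).
\]
Taking $c=1$ in \eqref{eq:psi} gives \eqref{eq:tangent1}. Taking $c=2$ gives \eqref{eq:tangent2}, because
$\sum_j(y_j-2)_+\le K+2\sum_j(\rho_j-1)_+=Q$.
\end{proof}

The extremal polynomial $(z-1)(z+1)^m$ has $k_1=1$ and $k_2=\cdots=k_m=0$. Under \eqref{eq:contrary}, no single index can dominate in this way.

\begin{lem}\label{lem:second}
For every $i$, one has $K_0-k_i>1/(1+A)$.
\end{lem}

\begin{proof}
Put $K'=K_0-k_i$ and $\Gamma=\sum_{j\ne i}(g_j-k_j)$. The identity
\[
 h_j^2=(1+\delta k_j)^2+2\delta k_j(g_j-k_j)
\]
gives $h_j\le1+\delta k_j(1+\Gamma)$ for $j\ne i$. By \eqref{eq:pointwise} and \eqref{eq:sums}, $h_i\le1+A-\delta(A+K'+\Gamma)$. Taking logarithms in \eqref{eq:product}, we find
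\[
 A+K'+\Gamma\le(1+A)K'(1+\Gamma).
\]
If $(1+A)K'\le1$, this yields $A\le AK'$. That is impossible, since then $K'<1$.
\end{proof}

\begin{prop}\label{prop:K}
If $A\le8$, then $K\ge K_0>1.8$.
\end{prop}

\begin{proof}
Suppose that $K_0\le1.8$. First let $2\le A\le8$. By \eqref{eq:num-five}, $\mu=H/(1.6b)$ is at least $1$. Since $1.54(4\mu-1)\mu b>1$, inequality \eqref{eq:tangent1} remains true when $K_0$ is raised to $1.8$. Using $1/b\ge(m+A/2)/(2A)$ and $H^2\ge0.6A$ from \eqref{eq:num-square}, we reach the contradiction
\[
 m\ge1.8+3.36H^2/b-1.35H\ge m+1.8+A/2-1.35H>m.
\]

Now let $A\le2$. Consider the pairs $(k_j,y_j)$, and call $k_j$ the mass of the pair. Whenever two pairs $(k,y)$ and $(k',y')$ satisfy $k+k'\le1$, replace them by $(k+k',y+y'-1)$. This preserves $\sum k$, $\sum(y-1)$ and the condition $y\ge2/(1+a)$.

We claim that it does not decrease $\Pi=\prod(1+bky)$. Put $\gamma=y-1$, $\gamma'=y'-1$ and $w=\sqrt{\gamma\gamma'}$. The claim is that $k\gamma'+k'\gamma\ge bkk'yy'$. Now
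\[
 k\gamma'+k'\gamma\ge kk'\bigl(\sqrt\gamma+\sqrt{\gamma'}\bigr)^2,\qquad
 yy'=\bigl(\sqrt\gamma+\sqrt{\gamma'}\bigr)^2+(1-w)^2.
\]
It therefore suffices that $4a^2w\ge b(1-w)^2$, or equivalently that $\delta/(1+a)\le w\le(1+a)/\delta$. This holds because $\gamma,\gamma'\ge\delta/(1+a)$ and $w\le m/2\le1/\delta$.

When no further replacement is possible, at most three pairs remain, and still $\Pi\ge(1+A)^2$. We exclude each possible outcome.

\smallskip
\noindent\emph{At most two pairs, with masses at most $1$.}
Then $\sum ky\le m$, so $\Pi\le(1+mb/2)^2<(1+A)^2$.

\smallskip
\noindent\emph{Three pairs.}
Each mass is less than $0.8$, so $\sum ky\le K_0+0.8(m-K_0)\le0.8m+0.36$. Thus
\[
 b\sum ky\le1.6A\Bigl(1-\frac A{2m}\Bigr)\Bigl(1+\frac{0.45}m\Bigr).
\]
It follows that $\Pi\le(1+7A/12)^3$ for $A\le0.9$, and $\Pi\le(1+8A/15)^3$ for $0.9\le A\le2$. Expansion shows that each bound is less than $(1+A)^2$ in its range.

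\smallskip
\noindent\emph{Two pairs, one with mass greater than $1$.}
Call them $(k,y)$ and $(k',y')$, with $k>1$. The first is one of the original pairs, so $1/(1+A)<k'<0.8$ by Lemma~\ref{lem:second}. Hence $2-K_0<A/(1+A)$, and
\[
 b(y+y')\le2A\Bigl(1-\frac A{2m}\Bigr)\Bigl(1+\frac A{(1+A)m}\Bigr)\le2.04A.
\]
Write $k'=0.9-d$, where $0.1<d<0.57$, and raise $k$ to $0.9+d$. With $\ell=\sqrt{0.81-d^2}$, the arithmetic--geometric mean inequality gives
\[
 \sqrt\Pi\le\frac\ell2\Bigl(\frac1k+\frac1{k'}+2.04A\Bigr)=\frac{0.9}\ell+1.02A\ell.
\]
Put $\eta=0.9-\ell\le d^2/1.5$ and $x=A\ell$. Since $A>(1-k')/k'$, we have $x\ge(d+0.1)(1+d)\ge1.5d$. Therefore $\eta(1-x)\le d/9<0.082x$, and
\[
 0.9-\ell<x(0.082+\eta)\le A\ell(1-1.02\ell).
\]
This gives $\sqrt\Pi<1+A$.
\end{proof}

Proposition~\ref{prop:K} controls the first term of \eqref{eq:M} in low degrees. In higher degrees we need the second term.

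\begin{lem}\label{lem:KQ}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $A\le8$ and $m\ge15$, then $mK+Q+2\ge2.4m$. In particular, $M\ge0.4$.
\item If $A\ge8$, then $K+Q/m\ge\log9$. In particular, $M>0.197$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A\le1$. By \eqref{eq:pointwise}, $(h_j-1)/\delta$ is at most $k_j(2\rho_j+k_j)$ and at most $2\rho_j+2k_j-1$. Use the first bound if $k_j\le1$ and the second otherwise. In both cases $(h_j-1)/\delta\le3k_j+2(\rho_j-1)_+$. Summing, and applying \eqref{eq:product}, gives
\[
 2K+Q\ge\frac{m^2((1+A)^{1/m}-1)}A\ge m^2(2^{1/m}-1)\ge0.693m+0.24.
\]
Since $K>1.8$, we get $mK+Q+2\ge2.493m-1.36\ge2.4m$.

Let $1\le A\le8$. Then $H\ge2.8b$ and $H^2\ge0.48A$, by \eqref{eq:num-fifteen} and \eqref{eq:num-square}. We may assume that $K\le2.4$. With $\mu=\max\{2,H/(1.8b)\}$, inequality \eqref{eq:tangent2} bounds $mK+Q+2$ below by an affine function of $K$. At $K=2.4$ this function is at least $2.4m$, so it remains to check $K=1.8$.

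If $H\ge3.6b$, the right side of \eqref{eq:tangent2} at $K=1.8$ is at least $4.62H^2/(1.8b)>0.6m$. Otherwise $x=H/b\in[2.8,3.6]$, and $m\le2Ax/H$ gives both $m\le xH/0.24$ and $m<27$. The right side of \eqref{eq:tangent2} is then
\[
 18.48H\Bigl(1-\frac{1.8}x\Bigr)\ge4.43m\,\frac{x-1.8}{x^2}\ge0.56m>0.6m-2.
\]

(ii) For $x\ge H/2$,
\begin{equation}\label{eq:largeA}
 x+\frac{4.62H^2}{mbx}\ge x+\frac{2.31H^2}{Ax}\ge\log9.
\end{equation}
Indeed, if $A\le9.24$, the middle expression is at least $H\sqrt{9.24/A}\ge H$. If $A\ge9.24$, its minimum is at $x=H/2$, and \eqref{eq:num-large} applies.

For $K\le H/(2b)$, combine \eqref{eq:largeA} at $x=K$ with \eqref{eq:tangent2} for $\mu=H/(bK)$. For $H/(2b)\le K\le H/b$, the choice $\mu=2$ gives
\[
 K+Q/m\ge K+18.48(H-bK)/m.
\]
This affine function of $K$ is at least $\log9$ at the left endpoint by \eqref{eq:largeA}, and it equals $H/b\ge\log9$ at the right endpoint. The case $K\ge H/b$ is immediate.
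\end{proof}

\section{An argument at the origin}\label{sec:origin}

We continue to assume \eqref{eq:contrary}. Put $x_j=aq_j=1-v_j$, let $x_0$ be the mean of the $x_j$, and set
\[
 \sigma^2=\frac1m\sum_j|x_j-x_0|^2,\qquad
 \varepsilon^2=\frac1m\sum_j\rho_j^2,\qquad
 u=a^2Gs,\qquad E=|1-x_0|\prod_j\rho_j.
\]
Then $|x_0|\le1$, $|x_0|^2+\sigma^2=a^2s$ and $\sigma\le\varepsilon$. Also,
\begin{equation}\label{eq:E}
 E\le G,\qquad E\le(1-K/m)^n\le\min\{e^{-K},\varepsilon^n\}.
\end{equation}

We use the differential origin identity of \cite[Section~3]{Zha26b} in a form centered at $x_0$. The idea of centering in order to retain the variance is also from \cite[Section~5]{Zha26b}. The new step is to estimate the remainder by Corollary~\ref{cor:gradient}.

\begin{lem}\label{lem:origin}
If $M>0$, then
\begin{equation}\label{eq:master}
 1\le\sqrt{uG+u^2/M^2}+E.
\end{equation}
If $\varepsilon\le\frac12-\frac1m$, then
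\begin{equation}\label{eq:local}
 1\le G|x_0|+\frac{4\sigma^2}{m-1}+E.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $(1-tx_0)F(t)$ is $-nx_0F-t\sum_jx_j(x_j-x_0)F_j$. Integrating over $[0,1]$ and using \eqref{eq:origin-polar}, we obtain
\[
 1\le G|x_0|+|J|+E,\qquad J=\sum_jx_j(x_j-x_0)B_j.
\]
If $M>0$, Corollary~\ref{cor:gradient} gives $|B_j|\le G/(mM)$, so $|J|\le aG\sqrt s\,\sigma/M$. Cauchy--Schwarz and $|x_0|^2+\sigma^2=a^2s$ now yield \eqref{eq:master}.

Since $x_jF_j-x_lF_l=(x_j-x_l)F_{jl}$, we also have
\[
 J=\frac1m\sum_{j<l}(x_j-x_l)^2\int_0^1tF_{jl}(t)\dd t.
\]
If $\varepsilon\le\frac12-\frac1m$, any $m-2$ of the $\rho_j$ have mean at most $\frac12$. Hence $|F_{jl}(t)|\le(1-t/2)^{m-2}$, and each integral has modulus at most $4/(m(m-1))$. As $\sum_{j<l}|x_j-x_l|^2=m^2\sigma^2$, this proves \eqref{eq:local}.
\end{proof}

We exclude four ranges in turn. In the first, $a$ is at distance at least $8/m$ from the unit circle.

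\begin{prop}\label{prop:far}
Under \eqref{eq:contrary}, one has $A<8$.
\end{prop}

\begin{proof}
Suppose that $A\ge8$. Then $m\ge9$, so $Gs\le G^{5/8}$ by Lemma~\ref{lem:G}. Lemmas~\ref{lem:tangent} and~\ref{lem:KQ} give
\[
 u\le(1-b)\min\bigl\{1,(e^{bK}/9)^{5/4}\bigr\},\qquad M\ge\max\{0.197,K-2\}.
\]
If $K\ge3$, then $u\le(1-b)\min\{1,e^{bK-2}\}\le1-2/K$. The right side of \eqref{eq:master} is then at most $1-1/K+e^{-K}<1$.

If $K\le x$, maximizing over $b$ gives
\[
 u\le\phi(x):=\frac{e^{5x/4-1}}{9^{5/4}(5x/4)}.
\]
Here $\phi(1.8)<0.1$, $\phi(2.2)<0.1343$ and $\phi(3)<0.268$. The function $\phi(x)/(x-2)$ decreases on $[2.2,3]$. Hence $u/M<0.682$ for all $K\le3$, and $u/M<0.51$ for $K\le1.8$. By \eqref{eq:E}, we also have $E^3\le e^{-2K}G\le1/81$. In the ranges $K\le1.8$, $1.8\le K\le2.2$ and $2.2\le K\le3$, the right side of \eqref{eq:master} is therefore at most
\[
 \sqrt{0.1+0.51^2}+0.232,\qquad
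 \sqrt{0.135+0.682^2}+e^{-1.8},\qquad
 \sqrt{0.268+0.682^2}+e^{-2.2},
\]
respectively. All three numbers are less than $0.97$.
\end{proof}

The second range is a neighborhood of the extremal polynomial $z^n-1$, for which $\varepsilon=0$.

\begin{prop}\label{prop:near}
Under \eqref{eq:contrary}, one has $\varepsilon>\frac12-\frac1m$.
\end{prop}

\begin{proof}
Suppose not. Insert $2G|x_0|\le G^2+a^2s-\sigma^2$ in \eqref{eq:local}. This gives
\begin{equation}\label{eq:near}
 2-G^2-a^2s\le c\,\varepsilon^2,\qquad
 c=\Bigl(\frac8{m-1}-1\Bigr)_++2\Bigl(\frac12-\frac1m\Bigr)^{m-1}.
\end{equation}
For $m\ge5$ we have $c<1.1$ and $c(m-3)<4$. Lemma~\ref{lem:Z} with $p=1$ gives $\varepsilon^2\le s-1+(m-3)b/4$. Hence
\[
 c\,\varepsilon^2<b+1.1(s-1)_+.
\]
If $s\le1$, the left side of \eqref{eq:near} is at least $b$. If $1\le s\le1.3$, then $G^2\le s^{-4}\le1-2.1(s-1)$, and the left side is at least $b+1.1(s-1)$. If $s\ge1.3$, then $G^2<0.36$ and $a^2s\le1+\varepsilon^2\le1.25$, so the left side exceeds $0.39>c\,\varepsilon^2$. Each case contradicts \eqref{eq:near}.
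\end{proof}

Put $L=m(1-\varepsilon)$. By Cauchy--Schwarz and Proposition~\ref{prop:near},
\begin{equation}\label{eq:L}
 L\le K,\qquad L<\frac m2+1,\qquad T=2L-\frac{L^2}m.
\end{equation}

\begin{prop}\label{prop:middle}
Under \eqref{eq:contrary}, one has $L<4$.
\end{prop}

\begin{proof}
Suppose that $L\ge4$. Then $m\ge7$ and $T\ge5$. Put $w=b+2V/5$. By \eqref{eq:G}, both $uG$ and $u^2$ are at most $a^2(1+V/5)^{-2}\le1/(1+w)$. Thus \eqref{eq:master} gives $(1-E)^2(1+w)\le1+M^{-2}$, and so
\begin{equation}\label{eq:middle}
 1\le\frac1{wM^2}+2e^{-L}\Bigl(1+\frac1w\Bigr).
\end{equation}

Let $Z=Z_{m,1}(b)$ and $c=4m/(m-2)$. Then $b\ge c(1/Z-1/m)$, $V\ge(Z-T)_+$ and $c/T^2\le2/5$. Consequently,
\[
 w\ge c\Bigl(\frac1T-\frac1m\Bigr)=\frac{4(m-L)^2}{(m-2)L(2m-L)}\ge\frac{2t^2}L,
 \qquad t:=\frac{m-L}{m-2}\in\Bigl[\frac12,1\Bigr].
\]
The first term of \eqref{eq:M} gives $M\ge L-2+9/m$. Also, $1/m=(1-t)/(L-2t)\ge(1-t)/(L-1)$. By concavity in $t$,
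\[
 tM\ge t(L-2)+\frac{9t(1-t)}{L-1}
 \ge\min\Bigl\{L-2,\ \frac{L-2}2+\frac9{4(L-1)}\Bigr\}\ge\frac78\sqrt L.
\]
The last inequality follows by comparing values and derivatives at $L=4$, since both entries of the minimum are convex. Hence $wM^2\ge49/32$ and $1/w\le2L$. The right side of \eqref{eq:middle} is at most $32/49+18e^{-4}<0.99$, a contradiction.
\end{proof}

The last range is covered by finitely many boxes in the parameters $m$ and $K$.

\begin{prop}\label{prop:interior}
No polynomial satisfies \eqref{eq:contrary}.
\end{prop}

\begin{proof}
We now know that $A<8$, $K>1.8$ and $L<4$. Put $K^\circ=\min\{K,4\}$ if $m\ge6$, and $K^\circ=\min\{K,3.5\}$ if $m=5$. By \eqref{eq:L}, $L\le K^\circ$. The point $(m,K^\circ)$ lies in one of the boxes $[m_1,m_2]\times[K_1,K_2]$ of Table~\ref{tab:boxes}. Expressions involving $m_2=\infty$ are understood as limits.

Let $p=1$ if $m_1\le9$, and $p=2$ otherwise. Let $\chi=1$ if $m_1\ge15$, and $\chi=0$ otherwise. Define
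\begin{align*}
 T_0&=2K_2-\max\Bigl\{\frac{K_2^2}{m_2},\ \chi\,\frac{(m_1(2.4-K_2)-2)_+^2}{m_1}\Bigr\},\\
 M_0&=\max\Bigl\{\Bigl(1+\frac1{m_2}\Bigr)(K_1-\kappa_{m_2}),\ 0.4\chi\Bigr\},
 \qquad E_0=\Bigl(1-\frac{K_1}{m_2}\Bigr)^{m_2+1},\\
 \Psi(\theta)&=\max_{0\le x\le1}\,(1-x)\Bigl(1+\frac{(Z_{m_1,p}(x)-T_0)_+}{5p}\Bigr)^{-\theta}.
\end{align*}
We have $T\le T_0$. For the first entry of the maximum this follows from \eqref{eq:L}. For the second it follows from Lemma~\ref{lem:KQ}(i) and
\[
 T=2K-\sum_j(1-\rho_j)^2\le2K-Q^2/m.
\]
Since $\kappa_m$ and $(1-K_1/m)^{m+1}$ increase with $m$, Lemma~\ref{lem:KQ}(i) and \eqref{eq:E} give $M\ge M_0$ and $E\le E_0$. Since $Z_{m,p}$ increases with $m$, Lemmas~\ref{lem:G} and~\ref{lem:Z} give
\[
 u\le u_0:=\Psi(p),\qquad uG\le w_0:=\Psi(2p+5p/m_2).
\]
Therefore \eqref{eq:master} implies
\[
 1\le\Phi:=\sqrt{w_0+u_0^2/M_0^2}+E_0.
\]
Table~\ref{tab:boxes} shows that $\Phi\le0.99$ for every box.
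\end{proof}

\section{Assembly of the ranges}\label{sec:assembly}

It remains to treat $a=0$, $m\le4$ and $a=1$. For the low degrees we use the polar inequality as in \cite{Tao26,Zha26b}. At $a=1$, inequality \eqref{eq:main} follows from an identity of Meir and Sharma \cite{MS69}, so only the equality cases need a new argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sum_jr_j\le m$. We first show that $a=1$. If $a=0$, then $n/G=|f'(0)|\le1$, which contradicts $G\le1$. If $0<a<1$ and $m\ge5$, Proposition~\ref{prop:interior} applies. If $0<a<1$ and $m\le4$, then \eqref{eq:origin-polar} gives
\[
 1\le\int_0^1(a+tb)^m\dd t\le\Bigl(\int_0^1(a+tb)^4\dd t\Bigr)^{m/4}.
\]
This is impossible, because
\[
 1-\int_0^1(a+tb)^4\dd t=b\delta^2\Bigl(1+a-a^3-\frac{\delta(1+a)^3}5\Bigr)>0.
\]

Thus $a=1$. Put $\omega_j=1/(1-z_j)$. Then $\Re\omega_j\ge\frac12$, with equality exactly when $|z_j|=1$. Comparing the expansions of $f$ and $f'$ at $1$ gives $e_k(q)=(k+1)e_k(\omega)$ for the elementary symmetric functions. In particular,
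\[
 \sum_jr_j\ge\Re\sum_jq_j=2\sum_j\Re\omega_j\ge m.
\]
This proves \eqref{eq:main}. Equality holds exactly when all $|z_j|=1$ and all $q_j$ are positive. For $m=1$ this means $f=z^2-1$. For $m=2$ it means that $f=(z-1)(z^2+tz+1)$, with $-2<t\le2$, has real critical points. The latter condition is $t\ge1$.

Let $m\ge3$ and assume equality. Then $q_j\ge\frac12$ and $\sum_jq_j=m$. Newton's identities give
\[
 4\sum_j\Bigl(\omega_j-\frac12\Bigr)^3=\sum_j(q_j-1)^2\Bigl(q_j-\frac m2\Bigr).
\]
The left side is purely imaginary and the right side is real, so both vanish. If all $q_j\le m/2$, then each $q_j$ is $1$ or $m/2$. Their mean is $1$, so all equal $1$, and $f=z^n-1$.

Otherwise we may assume that $q_1>m/2$. Then $Y=\sum_{j\ge2}(q_j-\frac12)$ lies in $[0,\frac12)$, and $q_1=n/2-Y$. Put $N=m-1$. The function $(1-q)^2(m/2-q)$ is convex for $q\le1$, so
\[
 \Bigl(\frac N2-Y\Bigr)^2\Bigl(\frac12-Y\Bigr)
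 =\sum_{j\ge2}(1-q_j)^2\Bigl(\frac m2-q_j\Bigr)
 \ge\Bigl(\frac N2-Y\Bigr)^2\Bigl(\frac12-\frac Y{N^2}\Bigr).
\]
Since $N\ge2$, this forces $Y=0$. Hence $q=(n/2,1/2,\ldots,1/2)$ and $f=(z-1)(z+1)^m$. Both polynomials give equality. Undoing the rotation completes the proof.
\end{proof}

\appendix

\section{Numerical audit}\label{sec:audit}

The following inequalities in one variable were used in Section~\ref{sec:polar}:
\begin{align}
 6.16\,\psi(x)&\le x,\qquad 4.62\,\psi(x)\le x-1&&(x\ge1),\label{eq:num-psi}\\
 \log(1+x)&\ge x/(1.05+0.4x)&&(x\ge0),\label{eq:num-Z}\\
 \log(1+5x)&\ge1.6\,x(2-x)&&(0\le x\le1),\label{eq:num-five}\\
 \log(1+x)&\ge4.4x/(x+9.24)&&(x\ge0),\label{eq:num-large}\\
 \log(1+x)&\ge2.8\,(x/15)(2-x/15)&&(0\le x\le8).\label{eq:num-fifteen}
\end{align}
In each case, the critical points of the difference of the two sides solve a quadratic equation. For the five inequalities in \eqref{eq:num-psi}--\eqref{eq:num-large}, the only interior local minimum is near $4.904$, $3.156$, $0.976$, $0.618$ and $19.93$, respectively. The differences there exceed $0.01$, $0.002$, $0.003$, $0.04$ and $0.03$. In \eqref{eq:num-fifteen} there is no interior local minimum, and the difference at $x=8$ exceeds $0.006$.

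The function $\log^2(1+x)/x$ first increases and then decreases. Its values at $1$, $2$ and $8$ therefore give
\begin{equation}\label{eq:num-square}
 \log^2(1+x)\ge0.48x\quad(1\le x\le8),\qquad
 \log^2(1+x)\ge0.6x\quad(2\le x\le8).
\end{equation}

Finally, the maximum $\Psi(\theta)$ in Proposition~\ref{prop:interior} has a closed form. Put
\[
 Z_+=Z_{m_1,p}(0),\qquad Z_-=Z_{m_1,p}(1),\qquad c=5p-T_0.
\]
In the variable $Z=Z_{m_1,p}(x)$, the function to be maximized is increasing for $Z\le T_0$. For $Z\ge T_0$ it equals
\[
 \frac{1-Z_-/Z}{1-Z_-/Z_+}\Bigl(\frac{5p}{c+Z}\Bigr)^\theta.
\]
In every box, $T_0<Z_+$ and $c+Z_->0$. Hence the maximum is attained at the point of $[T_0,Z_+]$ nearest to the larger root of
\[
 \theta Z^2-(\theta+1)Z_-Z-cZ_-=0.
\]
Table~\ref{tab:boxes} lists the resulting values. The entries for $M_0$ are lower bounds, and those for $u_0$, $w_0$, $E_0$ and $\Phi$ are upper bounds.

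\begin{table}[p]
\centering
\caption{The boxes in Proposition~\ref{prop:interior}}\label{tab:boxes}
\small
\begin{tabular}{@{}ccccccc@{}}
\toprule
$[K_1,K_2]$ & $m$ & $u_0$ & $w_0$ & $M_0$ & $E_0$ & $\Phi$\\
\midrule
$[1.8,2]$ & 5 & 0.736 & 0.399 & 1.183 & 0.069 & 0.96\\
 & 6 & 0.653 & 0.325 & 1.022 & 0.083 & 0.94\\
 & 7 & 0.584 & 0.288 & 0.897 & 0.093 & 0.94\\
 & 8 & 0.527 & 0.265 & 0.797 & 0.101 & 0.94\\
 & 9 & 0.486 & 0.250 & 0.714 & 0.108 & 0.96\\
 & 10--11 & 0.416 & 0.199 & 0.585 & 0.118 & 0.96\\
 & 12--13 & 0.367 & 0.176 & 0.488 & 0.125 & 0.99\\
 & 14 & 0.335 & 0.159 & 0.449 & 0.127 & 0.98\\
 & $\ge15$ & 0.290 & 0.141 & 0.400 & 0.166 & 0.99\\
\midrule
$[2,2.2]$ & 5 & 0.762 & 0.444 & 1.423 & 0.047 & 0.91\\
 & 6--7 & 0.686 & 0.394 & 1.126 & 0.068 & 0.95\\
 & 8--9 & 0.549 & 0.311 & 0.936 & 0.082 & 0.90\\
 & 10--14 & 0.442 & 0.243 & 0.663 & 0.100 & 0.93\\
 & 15--19 & 0.342 & 0.185 & 0.514 & 0.109 & 0.91\\
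 & 20--39 & 0.302 & 0.168 & 0.400 & 0.122 & 0.99\\
 & $\ge40$ & 0.226 & 0.112 & 0.400 & 0.136 & 0.80\\
\midrule
$[2.2,2.6]$ & 5 & 0.813 & 0.545 & 1.663 & 0.031 & 0.92\\
 & 6--7 & 0.740 & 0.500 & 1.354 & 0.049 & 0.95\\
 & 8--9 & 0.589 & 0.399 & 1.158 & 0.061 & 0.88\\
 & 10--19 & 0.498 & 0.344 & 0.725 & 0.086 & 0.99\\
 & 20--39 & 0.341 & 0.226 & 0.477 & 0.099 & 0.96\\
 & $\ge40$ & 0.287 & 0.192 & 0.400 & 0.111 & 0.96\\
\midrule
$[2.6,3.2]$ & 5 & 0.886 & 0.715 & 2.143 & 0.013 & 0.96\\
 & 6--7 & 0.825 & 0.713 & 1.811 & 0.025 & 0.99\\
 & 8--9 & 0.658 & 0.584 & 1.603 & 0.034 & 0.91\\
 & 10--19 & 0.590 & 0.532 & 1.146 & 0.053 & 0.95\\
 & 20--39 & 0.408 & 0.351 & 0.888 & 0.064 & 0.82\\
 & $\ge40$ & 0.347 & 0.299 & 0.600 & 0.075 & 0.88\\
\midrule
$[3.2,3.5]$ & 5 & 0.918 & 0.803 & 2.863 & 0.003 & 0.96\\
\midrule
$[3.2,4]$ & 6 & 0.883 & 0.834 & 2.655 & 0.005 & 0.98\\
 & 7 & 0.799 & 0.776 & 2.497 & 0.008 & 0.95\\
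 & 8--9 & 0.773 & 0.772 & 2.269 & 0.013 & 0.96\\
 & 10--14 & 0.710 & 0.709 & 1.949 & 0.021 & 0.94\\
 & 15--19 & 0.566 & 0.565 & 1.778 & 0.026 & 0.85\\
 & $\ge20$ & 0.574 & 0.574 & 1.200 & 0.041 & 0.94\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
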